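# An explicit construction of the equivariant maps of Basu and Ghosh

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Ghosh used equivariant obstruction theory to map universal spaces of cyclic groups, products of elementary abelian groups and dihedral groups to the representation spheres of the topological Tverberg problem. We construct these maps from one polynomial, five straight-line homotopies and a recursion. The construction uses no cohomology, homotopy groups or mapping degree. One family of cases in the original statement is false. We disprove those cases and prove all the others.

## 1. Results and previous work

Let $G$ be one of the following transitive permutation groups of an $n$-element set $\Omega=G/H$:

- the cyclic group $C_n$ acting on itself, with $H=1$;
- the product $L_n$ of elementary abelian groups with $|L_n|=n$, acting on itself, with $H=1$;
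- the dihedral group $D_n$ acting on the vertices of the $n$-gon, with $H$ generated by a reflection.

Let $W$ be the representation of $G$ on the functions $\Omega\to\mathbb R$ with sum zero. For $C_n$ and $L_n$ it is the reduced regular representation. Write $S(W^d)$ for the unit sphere in the sum of $d$ copies of $W$.

Let $\Omega^{*\infty}$ be the union of the joins $\Omega^{*N}$, with the CW topology. It is the universal space $EG$ for $G=C_n$ or $L_n$, and it is the space $E_HD_n$ of [BG] for $G=D_n$. Call $n$ *exceptional* if $n=2q^k$ with $q$ an odd prime and $k\ge1$.

**Theorem 1.** *Suppose that $n>1$ is not a prime power. There is a $G$-map*
$$\Omega^{*\infty}\longrightarrow S(W^d)$$
*in each of the following cases:*

*(a) $n$ is not exceptional, $G$ is $C_n$, $L_n$ or $D_n$, and $d\ge1$;*

*(b) $n$ is exceptional, $G$ is $C_n$ or $L_n$, and $d\ge2$.*

Basu and Ghosh state this conclusion for all $d\geq1$ and all $n$ that are not prime powers, with $n$ odd in the dihedral case [BG, Theorem 3.3, Proposition 3.5, Theorem 3.11]. Restriction to finite joins gives their answer to Özaydin's question. Theorem 1 contains every case of their statements except $d=1$ with $n$ exceptional. That case is false.

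**Theorem 2.** *If $n$ is exceptional and $G$ is $C_n$ or $L_n$, then for large $N$ there is no $G$-map $\Omega^{*N}\to S(W)$.*

### Previous work

The proof in [BG] solves lifting problems in equivariant mapping spaces. It rests on a lemma that certain homotopy fibres have profinite homotopy groups. The dihedral case also needs a computation in Bredon cohomology.

For free actions, the simplest route I know in the literature has three steps.

1. Construct an equivariant self-map of a sphere and show that its degree is zero. Conner and Floyd [CF] did this for $C_{pq}$ acting on $S^3$. For symmetric groups it was done by Avvakumov, Karasev, Kudrya and Skopenkov [AK, AKu, AKS], and for general finite groups by Crabb [C].
2. Apply Hopf's degree theorem to obtain a null-homotopy.
3. Iterate the null-homotopy over joins. This is Volovikov's argument in [AK, §5]; see also Bartsch [B, Lemma 3.9].

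The results of [AK, AKu, AKS, C] cover more groups than Theorem 1, but they concern compact free spaces. This route does not give the dihedral theorem. There the action is not free, and the null-homotopy must itself commute with a reflection.

Theorem 2 for $L_n$, and hence for $C_{2q}$, is due to Crabb [C, proof of Proposition 3.4].

### What is new

The main new ingredient is Lemma 3. It replaces steps 1 and 2 by a formula and an explicit null-homotopy that commutes with a reflection. We keep step 3, observing that its maps can be nested and so define a map on the whole infinite join.

The resulting proof of Theorem 1 (§§2–4) quotes no theorem of algebraic topology and treats the three families of groups together. It also covers $D_n$ for even non-exceptional $n$, which [BG] does not.

Section 5 is independent of that proof. It establishes Theorem 2, including the case $C_{2q^k}$ with $k\ge2$, which appears to be new.

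## 2. A null-homotopic polynomial map

Let $S=\{(z,w)\in\mathbb C^2:|z|^2+|w|^2=1\}$ and $\tau(z,w)=(\bar z,\bar w)$. Let $\mu_k$ be the group of $k$-th roots of unity. The group $D_k$ acts on $\mathbb C$ by the maps $z\mapsto\zeta z$ and $z\mapsto\zeta\bar z$ with $\zeta\in\mu_k$.

For $m\ge1$ put
$$f(z,w)=\Big(z\,\big(z^m+2|w|^2\big),\ \ w\,\big(\bar w^{\,m+1}+2|z|^2\big)\Big).$$
This map visibly commutes with the coordinatewise action of $D_m\times D_{m+1}$.

**Lemma 3.** *The map $f$ has no zero on $S$. It is homotopic to the constant $(0,1)$ through maps $S\to\mathbb C^2\setminus\{0\}$ that commute with $\tau$.*

*Proof.* We use one elementary move. Suppose that $A,B,A':S\to\mathbb C$ are continuous, that $A$ and $B$ have no common zero, and that $\operatorname{Re}(A'/A)>0$ wherever $B=0$. Then the straight-line homotopy from $(A,B)$ to $(A',B)$ avoids $0$. The same holds with the two coordinates exchanged.

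On $S$ the matrix
$$M=\begin{pmatrix}\bar z&-\bar w\\ w&z\end{pmatrix}$$
has determinant $1$. We have $M\cdot(0,1)=(-\bar w,z)$ and $M\cdot f=(a,\,czw)$, where
$$a=|z|^2z^m-|w|^2\bar w^{\,m+1},\qquad c=2+z^m+\bar w^{\,m+1}.$$
Here $\operatorname{Re}c\ge2-|z|-|w|>0$, and $|a|=1$ wherever $zw=0$. So $M\cdot f$ has no zero, and neither does $f$.

Put $x=|z|-\bar w$ and $y=z+\bar w$, so that $z-x=y-|z|$. Make five moves:
$$(a,\ czw)\overset{1}{\sim}(xy^m,\ czw)\overset{2}{\sim}(xy^m,\ z-x)\overset{3}{\sim}(x,\ z-x)\overset{4}{\sim}(x,\ z)\overset{5}{\sim}(-\bar w,\ z).$$
Each move is checked on the zero set of the coordinate that it leaves unchanged.

1. If $w=0$, then $a=z^m=xy^m$. If $z=0$, then $a=-\bar w^{\,m+1}=xy^m$.
2. If $x=0$, then $w=|z|$. If $y=0$, then $w=-\bar z$. In both cases $z\neq0$ and $czw=c\,|z|\,(z-x)$, and $\operatorname{Re}c>0$.
3. If $z-x=0$, then $y=|z|$. Since $xy^m\ne0$ there, $y^m$ is a positive real number.
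4. If $x=0$, then $z-x=z$.
5. If $z=0$, then $x=-\bar w$.

Multiplying this homotopy by $M^{-1}$ gives a homotopy from $f$ to $(0,1)$ that avoids $0$. Every function used, including the entries of $M^{-1}$, satisfies $A(\bar z,\bar w)=\overline{A(z,w)}$. So every stage of the homotopy commutes with $\tau$. ∎

*Origin of the formula (not needed for the proof).* The first coordinate of $f$ vanishes on $m+1$ circles. The second coordinate winds $-m$ times along one of them and once along each of the others. This cancellation is the idea behind the Conner–Floyd map. The moves are modelled on the calculus of Mennicke symbols for unimodular rows.

## 3. From a null-homotopy to the infinite join

**Lemma 4.** *Let a finite group $G$ act on $S$, and let $\Omega=G/H$. Let $h_t:S\to S$, $0\le t\le1$, be a homotopy of $H$-maps such that $h_0$ is a $G$-map and $h_1$ is constant. Then there is a $G$-map $\Omega^{*\infty}\to S$.*

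*Proof.* Define
$$\Phi:\Omega*S\to S,\qquad \Phi\big(t\cdot gH\oplus(1-t)\cdot v\big)=g\,h_t(g^{-1}v).$$
The right side depends on $g$ only through $gH$, because $h_t$ is an $H$-map. It is independent of $g$ at $t=0$ and independent of $v$ at $t=1$. So $\Phi$ is a well-defined continuous $G$-map.

Starting from the empty map $F_0$ on $\Omega^{*0}=\varnothing$, define $G$-maps $F_N:\Omega^{*N}\to S$ by
$$F_{N+1}=\Phi\circ(\mathrm{id}_\Omega*F_N).$$
Let $j_N:\Omega^{*N}\to\Omega^{*(N+1)}$ be the inclusion of the *first* $N$ factors, so that $j_{N+1}=\mathrm{id}_\Omega*j_N$. Then $F_{N+1}j_N=F_N$. This is vacuous for $N=0$, and inductively
$$F_{N+2}\,j_{N+1}=\Phi\circ\big(\mathrm{id}_\Omega*(F_{N+1}j_N)\big)=\Phi\circ(\mathrm{id}_\Omega*F_N)=F_{N+1}.$$
So the maps $F_N$ together define a continuous $G$-map on $\Omega^{*\infty}$. ∎

## 4. Proof of Theorem 1

Choose coprime divisors $p,q$ of $n$ as follows. If $n$ has two distinct odd prime divisors, take those. Otherwise $n=2^rq^k$ with $q$ an odd prime and $r,k\ge1$. Then take $p=4$ if $r\ge2$, and $p=2$ if $r=1$. Thus $p,q\ge3$ unless $n$ is exceptional. Choose $m\ge1$ with
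$$p\mid m,\qquad q\mid m+1.$$

Let $G$ act on $V=\mathbb C^2$ as follows.

- A generator of $C_n$ acts by $(z,w)\mapsto(e^{2\pi i/p}z,\ e^{2\pi i/q}w)$.
- For $D_n$, extend this action by letting the reflection in $H$ act by $\tau$.
- If $p\ne4$, then $L_n$ acts through a surjection onto $\mu_p\times\mu_q$. If $p=4$, it acts through a surjection onto $K\times\mu_q$, where $K=\{z\mapsto\pm z,\ z\mapsto\pm i\bar z\}\subset D_4$ is a Klein four-group.

In every case $G$ acts through $D_p\times D_q\subset D_m\times D_{m+1}$, and $H$ acts through $\{1,\tau\}$. So the homotopy of Lemma 3, divided by its norm, satisfies the hypotheses of Lemma 4. We obtain a $G$-map
$$\Omega^{*\infty}\to S=S(V).$$

It remains to embed $V$ in $W^d$. For $u\in V^H$, use the real inner product to define a $G$-linear map
$$\lambda_u:V\to W,\qquad \lambda_u(v)(gH)=\langle v,gu\rangle.$$
The values of $\lambda_u(v)$ sum to zero because $\sum_{gH}gu\in V^G=0$. Take $u=(1,1)$, whose orbit is $\mu_p\times\mu_q$.

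In case (a) we have $p,q\ge3$, so this orbit spans $V$ over $\mathbb R$. Hence $\lambda_u:V\to W$ is injective.

In case (b), $H=1$, the action is complex linear, and the orbit spans $V$ over $\mathbb C$. Hence $(\lambda_u,\lambda_{iu}):V\to W^2$ is injective.

In both cases, including into $W^d$ and dividing by the norm gives a $G$-map $S(V)\to S(W^d)$. ∎

## 5. Proof of Theorem 2

Write $G=\langle T\rangle\times P$, where $T$ has order $2$ and $|P|=q^k$. Then $W=\sigma\oplus U$, where $\sigma=W^P$ is a line on which $T$ acts by $-1$. As a real representation of $P$, the complement $U$ is isomorphic to $\bigoplus_{\chi\ne1}\chi$, the sum of all nontrivial complex characters.

The finite complexes $B_N=\Omega^{*N}/P$ exhaust a model of $BP$. Let $h^*$ be Čech cohomology with $\mathbb F_q$ coefficients if $G=L_n$, and complex $K$-theory if $G=C_n$. Both are multiplicative cohomology theories on compact Hausdorff pairs. Let $e\in h^*(B_N)$ be the Euler class of the complex vector bundle associated with $U$.

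For large $N$ we have $e^2\ne0$ in $h^*(B_N)$, for the following reasons.

- If $G=L_n$, then $e$ is the restriction of $\prod_{\chi\ne1}c_1(\chi)$. This is a product of nonzero linear forms in the polynomial subring of $H^*(BP;\mathbb F_q)$ generated by first Chern classes.
- If $G=C_n$, then $e$ is the image of $\prod_{\chi\ne1}(1-\chi)\in R(P)$, whose character is nonzero at a generator of $P$. By Atiyah's theorem [A, §§6–7], the map $R(P)\to\varprojlim K(B_N)$ is injective for a group $P$ of prime power order.

Fix such an $N$, and suppose that
$$(s_0,s_1):\Omega^{*(N+1)}\to S(\sigma\oplus U)$$
is a $G$-map. The function $s_0$ descends to $B=B_{N+1}$. The closed sets $B^\pm=\{\pm s_0\ge0\}$ cover $B$, and $T$ exchanges them. On $B^+\cap B^-$ the section $s_1$ has no zero, so $e$ vanishes there. By the Mayer–Vietoris sequence there is a class $b\in h^*(B)$ with
$$b|_{B^+}=e|_{B^+},\qquad b|_{B^-}=0.$$

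The inclusion $j:B_N\to B$ is homotopic to $Tj$. Indeed, both come from $P$-maps from the free $(N-1)$-dimensional complex $\Omega^{*N}$ to the $(N-1)$-connected complex $\Omega^{*(N+1)}$, and any two such maps are $P$-homotopic. Hence
$$j^*b=(Tj)^*b.$$
On $B_N\cap B^+$ the left side restricts to $e$ and the right side to $0$. So $e$ vanishes on $B_N\cap B^+$. By symmetry it also vanishes on $B_N\cap B^-$. These two closed sets cover $B_N$, so $e^2=0$ in $h^*(B_N)$, a contradiction. ∎

**Remark.** The gap in [BG] is in the treatment of even $n$. The lifting argument takes place in the component of $\operatorname{Map}^P(EG,S(V))$ containing a constant map, and it needs $T$ to preserve that component. This is automatic when $S(V)^P$ is connected, but not when $S(V)^P=S(\sigma)$ consists of two points exchanged by $T$.
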